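# A short proof of the converse of Fong's dimension formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Pérez and Willems proved that a finite group is $p$-solvable if Fong's dimension formula holds for the composition factors of the projective cover of the trivial module. We give a short proof under a weaker hypothesis. Like theirs, it starts from a theorem of Malle and Weigel. Their group-by-group character computations are replaced by one quadratic invariant and, for $p=2$, one inequality. We also prove their second $p$-solvability criterion without the classification of finite simple groups.

## 1. Introduction

Let $G$ be a finite group, $P$ a Sylow $p$-subgroup, and $k$ an algebraically closed field of characteristic $p$. All modules are finite-dimensional. For a simple $kG$-module $S$, let $I(S)=I_G(S)$ be its projective cover, which is also its injective hull. Put

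$$Q=Q_G=I_G(k),\qquad c_S=\frac{\dim I(S)}{|P|}.$$

If $S$ has Brauer character $\varphi$, then $c_S$ is the number $c_\varphi$ of [MPW]. The composition factors of $Q$ correspond to the set $\operatorname{IBr}_p(\Phi_1)$ of that paper.

### Previous results

Fong's formula says that if $G$ is $p$-solvable, then $c_S=(\dim S)_{p'}$ for every simple module $S$ [Na, Corollary 10.14]. Martínez-Pérez and Willems proved the converse, assuming the formula only for the composition factors of $Q$ [MPW, Theorem A]. We know of no other proof.

They reduce to simple groups and apply the Malle–Weigel list [MW] of simple groups with $\dim Q=|P|$. The main part of their proof then disproves the formula for the eight entries of the list. It uses:

- a theorem of Wielandt, Pieri's rule and the hook formula for $A_p$;
- explicit Brauer trees and Burkhardt's decomposition matrices for $\mathrm{PSL}_2(r)$;
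- the Fong–Srinivasan Brauer trees, Harish-Chandra induction and unipotent character degrees for $\mathrm{PSL}_n(r)$, with a separate character table calculation for $n=3$;
- the GAP library for $\mathrm{PSL}_2(8)$, $M_{11}$ and $M_{23}$.

### What is new

We prove the following theorem without any of these computations.

**Theorem 1.** *The following are equivalent.*

(a) *$G$ is $p$-solvable.*

(b) *$c_S=(\dim S)_{p'}$ for every simple $kG$-module $S$.*

(c) *$c_S=(\dim S)_{p'}$ for every composition factor $S$ of $Q$.*

(d) *$\dim Q=|P|$, and $(\dim S)_{p'}$ divides $\dim I(S)$ for every composition factor $S$ of $Q$.*

Here (a)⇒(b) is Fong's formula, and (b)⇒(c)⇒(d) is immediate. We prove (d)⇒(a), which contains Theorem A of [MPW].

The idea is to study a submodule $E\subseteq Q$ of length two. If $G$ is non-abelian simple and $P\ne1$ is cyclic, then (d) forces $\operatorname{Sym}^2E$ to embed in $Q$. But $P$ fixes only a line in $Q$, whereas it fixes a plane in $\operatorname{Sym}^2E$. This argument does not need to know which group $G$ is. Our reduction to simple groups is also more elementary: it uses neither Green's indecomposability theorem nor Dade's theorem on ratios of Brauer degrees.

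The same module $E$ gives a short proof of Theorem B of [MPW].

**Theorem 2.** *If $c_S=\dim S^P$ for every composition factor $S$ of $Q$, then $G$ is $p$-solvable. The equality holds for all simple modules $S$ if and only if $k[G/P]$ is semisimple.*

The proof in [MPW] depends on the classification of finite simple groups. Ours uses neither the classification nor block theory.

We do not remove the classification from Theorem 1. It enters once, through the Malle–Weigel list, which concerns only the dimension of $Q$. For groups with cyclic Sylow $p$-subgroups, our proof of Theorem 1 is classification-free.

## 2. Background

We use Frobenius reciprocity, Clifford's theorem, the Krull–Schmidt theorem and the following textbook facts (see [Al], [Fe2]).

- Projective $kG$-modules are the same as injective ones. They remain projective under restriction, induction and tensoring with any module.
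- $I(S)$ has head and socle $S$. Every module with socle $S$ embeds in $I(S)$. Every projective module containing $S$ has $I(S)$ as a direct summand.
- The multiplicity of $S$ as a composition factor of $M$ is $\dim\operatorname{Hom}_G(M,I(S))$. Also $|G|=\sum_S\dim S\cdot\dim I(S)$.
- A projective module $M$ is free over $kP$, so $\dim M=|P|\dim M^P$.
- An irreducible complex character of degree divisible by $|P|$ reduces modulo $p$ to the Brauer character of a simple projective module.

For Theorem 1 we need two further published results, both also used in [MPW].

**The Malle–Weigel theorem** ([MW, Theorem A]). *Let $G$ be non-abelian simple of order divisible by $p$, with $\dim Q=|P|$. Then one of the following holds.*

1. *$G$ is $A_p$ or $\mathrm{PSL}_2(p)$ with $p\ge5$, or $\mathrm{PSL}_2(p-1)$ with $p$ a Fermat prime, or $(G,p)$ is $(M_{11},11)$ or $(M_{23},23)$.*
2. *$G=\mathrm{PSL}_2(8)$ and $p=3$.*
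3. *$G=\mathrm{PSL}_n(r)$ with $n\ge3$, and $(r^n-1)/(r-1)$ is a power of $p$.*
4. *$G=\mathrm{PSL}_2(r)$ with $r\ge7$ a Mersenne prime, and $p=2$.*

All we use about cases 1–3 is that $P$ is cyclic. In case 1 it has order $p$, and in case 2 it is cyclic of order 9. In case 3 we have $(r,n)\neq(2,6)$, since 63 is not a prime power. By Zsigmondy's theorem, some prime divides $r^n-1$ and no $r^i-1$ with $1\le i<n$. This prime must be $p$. Hence the cyclic subgroup $\mathbb F_{r^n}^{\times}$ of $\mathrm{GL}_n(r)$ contains a Sylow $p$-subgroup, and $P$ is cyclic.

**Existence of the Brauer tree** ([Da]; [Fe2, Chapter VII]). *Let $p$ be odd and $P\ne1$ cyclic. The simple modules of the principal block are the edges of a tree with at most $p-1$ edges and at most one exceptional vertex. Each vertex $v$ carries an ordinary character $\chi_v$, which at the exceptional vertex is the sum of the exceptional characters. One of the $\chi_v$ is the trivial character. Moreover:*

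- *if $S$ joins $v$ and $w$, then $\dim I(S)=\chi_v(1)+\chi_w(1)$;*
- *if $v$ is not exceptional, then $\chi_v(1)$ is the sum of the dimensions of the edges at $v$.*

We never need the shape of the tree, only the following consequence, which goes back to Rothschild [Ro].

**Lemma 3.** *If $p$ is odd and $P\neq1$ is cyclic, then every composition factor $S$ of $Q$ has dimension prime to $p$.*

*Proof.* Give the vertices alternating signs $\varepsilon_v=\pm1$, with $+1$ at the trivial character. Since $p$ divides the dimension of every projective module, $\varepsilon_v\chi_v(1)\equiv1\pmod p$ for all $v$.

The module $S$ lies in the principal block. Delete its edge, and let $C$ be the vertex set of a resulting component with no exceptional vertex. The edges within this component cancel in the following sum, so

$$\pm\dim S=\sum_{v\in C}\varepsilon_v\chi_v(1)\equiv|C|\pmod p.$$

Finally, $1\le|C|\le p-1$. ∎

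## 3. Simple groups

In this section $G$ is non-abelian simple, $p$ divides $|G|$, and $\dim Q=|P|$. Then $Q^P$ is one-dimensional, so it equals the socle $ke_0$ of $Q$.

Choose a simple submodule $S$ of $Q/ke_0$, and let $E\subseteq Q$ be its preimage. Then

$$E/ke_0=S,\qquad E^P=ke_0,\qquad \dim S\ge2. \tag{1}$$

For the last assertion, suppose that $\dim S=1$. Then $G$ acts on $E$ by triangular matrices, hence trivially, because $G$ is perfect. This contradicts $E^P=ke_0$.

**Proposition 4.** *If $P$ is cyclic, then $G$ does not satisfy* (d).

*Proof.* The prime $p$ is odd, since otherwise a generator of $P$ would be an odd permutation in the regular action of $G$.

Suppose that (d) holds. By Lemma 3, the numbers $\dim S$ and $|P|$ are coprime, and both divide $\dim I(S)$. The projective module $S\otimes Q$ has dimension $|P|\dim S$ and contains $S\otimes ke_0\cong S$. Therefore

$$S\otimes Q\cong I(S).$$

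Tensoring $0\to k\to E\to S\to0$ with $Q$ now gives $E\otimes Q\cong Q\oplus I(S)$. This module has a socle of length two, and it contains

$$E\otimes E\cong\operatorname{Sym}^2E\oplus\Lambda^2E.$$

Both summands are non-zero, so each has a simple socle. The socle of $\operatorname{Sym}^2E$ is therefore the trivial module $ke_0^2$. Hence $\operatorname{Sym}^2E$ embeds in $Q$, and

$$\dim(\operatorname{Sym}^2E)^P=1. \tag{2}$$

By (1), a generator $g$ of $P$ acts on $E$ as a single Jordan block of size at least three. So $e_0$ extends to linearly independent vectors $e_0,e_1,e_2$ with

$$ge_1=e_1+e_0,\qquad ge_2=e_2+e_1.$$

Put $f=e_1^2-e_0e_1-2e_0e_2\in\operatorname{Sym}^2E$. Then

$$gf=(e_1+e_0)^2-e_0(e_1+e_0)-2e_0(e_2+e_1)=f.$$

Thus $f$ and $e_0^2$ are linearly independent $P$-fixed vectors, contradicting (2). ∎

The observation that $I(S)$ is a summand of $S\otimes Q$ is also used in [MPW, Lemma 2.5]. Decomposing tensor squares is a classical technique for groups with cyclic Sylow subgroups; see Feit [Fe1] and Blau [Bl].

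**Proposition 5.** *If $p=2$ and $G=\mathrm{PSL}_2(r)$ with $r\ge7$ a Mersenne prime, then $G$ does not satisfy* (d).

*Proof.* Put $m=(r-1)/2$. Then $m\geq3$ is odd, $|P|=r+1$ and $|G|=rm(r+1)$.

Let $B=\{x\mapsto a^2x+b\}$ be the stabilizer of $\infty$ on the projective line, and let $U$ be its subgroup of translations. Since $|B|=rm$ is odd, $k[G/B]$ is projective. It contains $k$ and has dimension $|P|$, so it is $Q$.

It follows that $Q|_U\cong k\oplus kU$. This contains the trivial character of $U$ twice and every other linear character once. The head and socle of $Q$ account for the two trivial characters, and $B$ permutes the others in orbits of length $m$. So the remaining composition factors $S_i$ of $Q$ are pairwise non-isomorphic. Their dimensions are multiples of $m$ and add up to $r-1$.

If (d) holds, then each $\dim I(S_i)$ is divisible by $m$, and hence by $m(r+1)$.

A non-trivial complex linear character $\lambda$ of $B$ has $\lambda^2\ne1$. It therefore induces to an irreducible (principal series) character of $G$, of degree $r+1=|P|$. This gives a simple projective module of dimension $r+1$, which is not one of the $S_i$. Therefore

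$$rm(r+1)=|G|\ \ge\ (r-1)\,m(r+1)+(r+1)^2.$$

This says $m\ge r+1$, which is false. ∎

By the Malle–Weigel theorem, these two propositions cover all cases.

**Corollary 6.** *A simple group satisfying* (d) *is a $p'$-group or has order $p$.*

## 4. Proof of Theorem 1

The next lemma is standard; part (i) is due to Willems [Wi]. We include a proof.

**Lemma 7.** *Let $N\trianglelefteq G$, let $S$ be a simple $kG$-module, and let $W$ be a simple summand of $S|_N$.*

(i) *If $N$ acts trivially on $S$, then $I_G(S)^N\cong I_{G/N}(S)$ and $\dim I_G(S)=\dim I_{G/N}(S)\cdot\dim Q_N$.*

(ii) *If $p\nmid|G:N|$, then $\dim I_G(S)/\dim S=\dim I_N(W)/\dim W$.*

(iii) *If $|G:N|=p$, then $\dim I_G(S)$ divides $p\dim I_N(W)$.*

*Proof.* Let $X=\operatorname{Ind}_N^G I_N(W)$, a projective module. By reciprocity, a simple $kG$-module embeds in $X$ exactly when its restriction to $N$ contains $W$. Hence $I_G(S)$ is a summand of $X$, and $I_G(S)|_N$ is a direct sum of conjugates of $I_N(W)$. The socle $Y$ of $I_G(S)|_N$ is a $G$-submodule, and

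$$\frac{\dim I_G(S)}{\dim Y}=\frac{\dim I_N(W)}{\dim W}. \tag{3}$$

(i) Here $W=k$ and $Y=I_G(S)^N$. As a $k[G/N]$-module, $Y$ is injective, since $\operatorname{Hom}_{G/N}(-,Y)=\operatorname{Hom}_G(-,I_G(S))$ is exact. Its socle is $S$, so $Y\cong I_{G/N}(S)$. Now apply (3).

(ii) Maschke's averaging argument over the cosets of $N$ shows that $Y$ is semisimple as a $kG$-module. So $Y=S$, and (3) applies.

(iii) Let $T$ be a simple submodule of $X$. The $p$-group $G/N$ acts on the non-zero space $\operatorname{Hom}_N(S,T)$, so it fixes a non-zero vector. Thus $T\cong S$. Hence $X$ is a direct sum of copies of $I_G(S)$. ∎

**Lemma 8.** *Suppose that $\dim Q_G=|G|_p$ and $N\trianglelefteq G$. Then $\dim Q_N=|N|_p$ and $\dim Q_{G/N}=|G/N|_p$. Every composition factor of $Q_{G/N}$ is one of $Q_G$. Every composition factor of $Q_N$ is a summand of $S|_N$ for some composition factor $S$ of $Q_G$.*

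*Proof.* Lemma 7(i) gives $|G|_p=\dim Q_{G/N}\cdot\dim Q_N$. The two factors are multiples of $|G/N|_p$ and $|N|_p$ respectively, which proves the first assertion. The second holds because $Q_{G/N}\cong(Q_G)^N$. The third follows from Clifford's theorem, since $Q_N$ is a summand of $Q_G|_N$. ∎

*Proof of Theorem 1.* We prove (d)⇒(a) by induction on $|G|$. Let $G\ne1$ satisfy (d), and let $N$ be a maximal normal subgroup.

By Lemma 8, $\dim Q_N$ is a power of $p$. Lemmas 7(i) and 8 then show that $G/N$ satisfies (d). By Corollary 6, $G/N$ is a $p'$-group or has order $p$. It remains to show that $N$ satisfies (d).

Let $W$ be a composition factor of $Q_N$. Choose a composition factor $S$ of $Q_G$ such that $W$ is a summand of $S|_N$.

If $p\nmid|G:N|$, then (d) says that $\dim I_G(S)/\dim S\in\mathbb Z[1/p]$. By Lemma 7(ii), the same holds for $\dim I_N(W)/\dim W$.

If $|G:N|=p$, then Clifford's theorem, (d) and Lemma 7(iii) give

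$$(\dim W)_{p'}\ \big|\ (\dim S)_{p'}\ \big|\ \dim I_G(S)\ \big|\ p\dim I_N(W).$$

In both cases $(\dim W)_{p'}$ divides $\dim I_N(W)$. So $N$ satisfies (d) and is $p$-solvable by induction. Hence $G$ is $p$-solvable. ∎

If $P$ is cyclic, every group in this induction has cyclic Sylow $p$-subgroups. Proposition 4 then suffices, and the Malle–Weigel theorem is not needed.

## 5. Theorem 2 without the classification

This section uses only (1), Lemma 8 and textbook facts. A transitive permutation module for a $p$-group over $k$ has a one-dimensional socle, so it is indecomposable. By Krull–Schmidt, every summand of a permutation module for a $p$-group is again a permutation module.

**Proposition 9.** *Suppose that $\dim Q=|P|$ and that every composition factor of $Q$ has a basis permuted by $P$. Then $G$ is $p$-solvable.*

*Proof.* By Lemma 8 and the preceding remark, the hypothesis passes to normal subgroups and quotients. It therefore suffices to reach a contradiction when $G$ is non-abelian simple of order divisible by $p$.

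Take $E$, $S$ and $e_0$ as in (1), and let $z\in Z(P)$ have order $p$. Since $\dim S\ge2$, the simple group $G$ acts faithfully on $S$. So $z$ moves some vector $v$ in a basis of $S$ permuted by $P$. Let $R$ be the stabilizer of $v$ in $P$. Then $R\langle z\rangle=R\times\langle z\rangle$.

Lift $v$ to $e\in E$ and put

$$w=(1+z+\dots+z^{p-1})e.$$

Clearly $zw=w$. For $x\in R$ we have $xe-e\in ke_0$, so

$$xw-w=(1+z+\dots+z^{p-1})(xe-e)=p\,(xe-e)=0.$$

Thus $R\langle z\rangle$ fixes $w$, and

$$\sum_{t\in P/R\langle z\rangle}tw\ \in\ E^P=ke_0.$$

The image of this vector in $S$ is therefore zero. But that image is $\sum_{t\in P/R}tv$, a non-empty sum of distinct basis vectors. This is a contradiction. ∎

*Proof of Theorem 2.* Let $X=k[G/P]$ and let $S$ be simple. The multiplicities of $S$ in $X$ and in $X/\operatorname{rad}X$ are, respectively,

$$\dim\operatorname{Hom}_G(X,I(S))=\dim I(S)^P=c_S
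\quad\text{and}\quad
\dim\operatorname{Hom}_G(X,S)=\dim S^P.$$

So $c_S=\dim S^P$ exactly when $S$ is not a composition factor of $\operatorname{rad}X$. This proves the second assertion.

Every simple module $S$ embeds in $X$, because $\operatorname{Hom}_G(S,X)\cong\operatorname{Hom}_P(S,k)\ne0$. If $c_S=\dim S^P$, this copy of $S$ meets $\operatorname{rad}X$ trivially, so it is a direct summand of $X$. Then $S|_P$ is a permutation module.

The hypothesis for $S=k$ says that $\dim Q=|P|$. The first assertion now follows from Proposition 9. ∎

Theorem C of [MPW] describes the groups with all $c_S=1$. Its proof first shows that they are solvable, using the classification. That step now needs neither the classification nor the odd order theorem.

**Corollary 10.** *We have $c_S=1$ for all simple modules $S$ if and only if $G$ is solvable and every simple $kG$-module has $p$-power dimension.*

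*Proof.* Suppose that all $c_S=1$. Since $1\le\dim S^P\le c_S$, Theorem 2 shows that $G$ is $p$-solvable. By Fong's formula, all simple modules have $p$-power dimension. This property passes to quotients and, by Clifford's theorem, to normal subgroups. A $p'$-group with this property has only linear irreducible characters, so it is abelian. Thus every composition factor of $G$ is abelian. The converse is Fong's formula. ∎
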